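\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\Set}[1]{{\left\{{#1}\right\}}}
\newcommand{\Qed}{\hfill$\blacksquare$\medskip}

\newcounter{mysec}
\newcommand{\mysection}[1]{\vskip 0.25in\refstepcounter{mysec}%
\centerline{\large\bf \S\themysec.\ {#1}}\par\nopagebreak\medskip}
\newcounter{dfn}
\newenvironment{dfn}{\vskip 0.10in\refstepcounter{dfn}\sf
\noindent{\bf Definition \thedfn\ }}{\vskip 0.10in}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{conj}{Conjecture}

\begin{document}

\begin{center}
{\Large\bf Tilings and spectra of the cube\\[2pt]
with no common faces of small codimension}\\
\ \\
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
A set $\Lambda\subseteq\RR^n$ is a spectrum of the unit cube exactly when the
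cube tiles $\RR^n$ by translation with $\Lambda$. Keller conjectured that two
cubes of such a tiling must share a face of codimension $1$. This is false for
$n\ge 8$, and in 1994 Lagarias and Shor constructed tilings in which every
common face of two cubes has codimension at least $\frac13\sqrt n$. We construct
tilings in which every common face has codimension at least
$$
n\exp\left(-5\sqrt{\log n}\right).
$$
The exponent $1/2$ is thus replaced by $1-o(1)$, and no larger exponent is
possible. We build sets that can be cut into cubes in two very different ways,
and we show that a torus can be partitioned into such sets. This gives an
operation which increases the codimension of a given tiling while using that
tiling only once. The theorem follows by iterating the operation with
increments that are small compared with the codimension already reached.
\end{abstract}

\mysection{Introduction}\label{sec:intro}

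\noindent{\bf Notation.}\\
We write $Q=[0,1]^n$ for the unit cube and
$e_\lambda(x)=\exp 2\pi i\langle\lambda,x\rangle$.
The circle of length $2$ is $\TT=\RR/2\ZZ$.
Logarithms are natural unless a base is shown. Identities between functions are
meant almost everywhere.

\begin{dfn}(Tilings and spectra)\\
Let $\Lambda\subseteq\RR^n$. We call $Q+\Lambda$ a \underline{tiling} if almost
every point of $\RR^n$ lies in exactly one of the cubes $Q+\lambda$,
$\lambda\in\Lambda$. We call $\Lambda$ a \underline{spectrum} of $Q$ if
$\Set{e_\lambda:\ \lambda\in\Lambda}$ is an orthonormal basis of $L^2(Q)$.
\end{dfn}

Fuglede \cite{F74} conjectured that a domain has a spectrum if and only if it
tiles by translation. This fails in general \cite{T04}, even in the plane
\cite{Z26}, but it holds for convex bodies \cite{LM22}. For the cube one can ask
for more, namely for a description of all its spectra. Jorgensen and Pedersen
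\cite{JP} gave one for $n\le3$ and conjectured the following theorem. It was
proved by Iosevich and Pedersen \cite{IP98} and by Lagarias, Reeds and Wang
\cite{LRW}, and Kolountzakis \cite{K00} gave a proof based on packing and tiling
by functions.

\medskip\noindent
{\sf {\bf Theorem} (Spectra of the cube)\\
$\Lambda$ is a spectrum of $Q$ if and only if $Q+\Lambda$ is a tiling.}
\medskip

So the spectra of the cube have exactly as much structure as its tilings, and
the question is how much that is. Keller \cite{Ke} proved that any two points of
a tiling set differ by a non-zero integer in some coordinate (see \cite{K00} for
a Fourier analytic proof). He expected much more.

\begin{conj}{\sf (Keller)}\\
In every tiling $Q+\Lambda$ two of the cubes have a common face of dimension
$n-1$.
\end{conj}

The conjecture is true for lattices (Haj\'os \cite{H42}), for $n\le6$ (Perron
\cite{P40}) and for $n=7$ (Brakensiek, Heule, Mackey and Narv\'aez \cite{BHMN}).
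Using a reduction of Corr\'adi and Szab\'o \cite{CS90}, Lagarias and Shor
\cite{LS92} disproved it for $n\ge10$, and Mackey \cite{M02} did so for $n\ge8$.
What remains is to find out how much of it survives in high dimension.

\begin{dfn}(Common faces)\\
$K_n$ is the largest integer $k$ such that in every tiling $Q+\Lambda$ of
$\RR^n$ some two cubes have a complete face of dimension $k$ in common. (The
empty face has dimension $-1$.)
\end{dfn}

Two cubes $Q+\lambda$ and $Q+\mu$ have a non-empty face in common precisely when
$\lambda-\mu\in\Set{0,\pm1}^n$. The codimension of their largest common face is
then the number of non-zero coordinates of $\lambda-\mu$. Keller's conjecture
says that $n-K_n=1$. Lagarias and Shor \cite{LS94} proved that
$$
n-K_n\ge\tfrac13\sqrt n,
$$
and we know of no later improvement in the order of magnitude. Our main result
determines the correct power of $n$.

\begin{theorem}\label{th:main}
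For every $n\ge1$ there is a $2\ZZ^n$-periodic set $\Lambda\subseteq\QQ^n$ such
that $Q+\Lambda$ is a tiling and every vector of $\Lambda-\Lambda$ which lies in
$\ZZ^n\setminus2\ZZ^n$ has at least $n\exp(-5\sqrt{\log n})$ odd coordinates.
Consequently
$$
n-K_n\ge n\exp\left(-5\sqrt{\log n}\right)
\qquad\mbox{and}\qquad
\lim_{n\to\infty}\frac{\log(n-K_n)}{\log n}=1.
$$
\end{theorem}

We do not prove that $n-K_n\ge cn$, and we have not tried to optimize the
constant $5$.

The two main tools are Theorem \ref{th:partition}, which partitions a torus into
sets that have two tilings of a special kind, and the recursive inequality of
Theorem \ref{th:step}. The proofs are elementary and self-contained, but several
ingredients have antecedents. The cyclic tilings of \S\ref{sec:cyclic} are, up
to notation, circulant tilings of the kind introduced in \cite{LS94}. Replacing
a coordinate by a block of coordinates which carries a tiling split in two is
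the block substitution of \cite{LS92,LS94}. The smallest case of Theorem
\ref{th:three} is a pair of twelve-cube packings of the same set in dimension
$4$, of the kind found in \cite{CS90} and used in \cite{LS92}. Theorem
\ref{th:partition} is in the spirit of the product arguments of Gruslys, Leader
and Tan \cite{GLT}. The new points are the stretching of the twelve-cube pair by
a cyclic tiling of arbitrary length, the exact partition of a product of only
three blocks, and the unbalanced recursion that these make possible.

\mysection{Tilings of the torus}\label{sec:torus}

A point $w\in\TT^n$ will be called a {\em word}. It stands for the cube
$w+[0,1)^n\subseteq\TT^n$. Two such cubes are disjoint if and only if their
words differ by exactly $1$ in some coordinate. A {\em family} is a finite set
of words. All the words we use have rational coordinates.

For a family $A$ we denote by $[A]$ the sum of the indicator functions of its
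cubes, and we call $A$ a {\em tiling} of $\TT^n$ if $[A]=1$. By comparing
volumes, any $2^n$ pairwise disjoint cubes form a tiling.

We write $A+B$ for the union of two families with no word in common. If
$A\subseteq\TT^m$ and $B\subseteq\TT^n$ we write $AB\subseteq\TT^{m+n}$ for
their Cartesian product. Thus $[A+B]=[A]+[B]$ and $[AB](x,y)=[A](x)\,[B](y)$.

\begin{dfn}(Congruence, loose and paired families)\\
(i) Two words are \underline{congruent} if all coordinates of their difference
are integers. Their \underline{distance} is the number of coordinates in which
they differ. Two families are \underline{incongruent} if no word of one is
congruent to a word of the other.\\
(ii) A family is \underline{loose} if each congruence class contains at most one
of its words.\\
(iii) A family is \underline{$D$-paired} if each congruence class contains at
most two of its words, and any two distinct congruent words of the family are at
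distance at least $D$.
\end{dfn}

Every $D$-paired family $A$ can be written as $A_0+A_1$ with $A_0$ and $A_1$
loose. We fix such a splitting and call $A_0,A_1$ the {\em halves} of $A$. We
shall use two simple facts repeatedly.

\begin{itemize}
\item A product of loose families is loose. A product of one $D$-paired family
and any number of loose families is $D$-paired.
\item A $D$-paired tiling has arbitrarily many pairwise incongruent translates,
each of them a $D$-paired tiling. Indeed, at each step only finitely many
congruence classes of translation vectors have to be avoided.
\end{itemize}

Let $N(D)$ be the least $n$ for which $\TT^n$ has a $D$-paired tiling. We shall
see that it is finite. The tiling $\Set{0,1}$ of $\TT$ shows that $N(1)=1$. The
next theorem reduces our problem to estimating $N(D)$.

\begin{theorem}\label{th:lift}
If $n\ge N(D)$ then there is a $2\ZZ^n$-periodic set $\Lambda\subseteq\QQ^n$
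such that $Q+\Lambda$ is a tiling and every vector of $\Lambda-\Lambda$ in
$\ZZ^n\setminus2\ZZ^n$ has at least $D$ odd coordinates. In particular
$n-K_n\ge D$.
\end{theorem}
{\bf Proof.}
If $A$ is a $D$-paired tiling of $\TT^m$ and $A'$ is a translate of $A$
incongruent to $A$, then $A\Set{0}+A'\Set{1}$ is a $D$-paired tiling of
$\TT^{m+1}$. Hence $\TT^n$ has a $D$-paired tiling. Let $\Lambda$ be its inverse
image in $\RR^n$. Two points of $\Lambda$ whose difference lies in
$\ZZ^n\setminus2\ZZ^n$ project to distinct congruent words, and the distance of
these words is the number of odd coordinates of the difference. The last
assertion follows by applying this to differences in $\Set{0,\pm1}^n$.
\Qed

\mysection{Cyclic tilings}\label{sec:cyclic}

Let $h\ge2$ be even and let indices run modulo $h$. For
$y,\lambda\in\Set{0,1}^h$ define two words $f(y)$ and $b_\lambda(y)$ of $\TT^h$
by
$$
f(y)_i=\tfrac12y_i+y_{i-1},\qquad
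b_\lambda(y)_i=\tfrac12y_i+y_{i+1}+\lambda_i .
$$
The congruence class of either word determines $y$. Put
$$
p_\lambda(y)=\sum_i y_i(y_{i-1}+1+\lambda_i) \bmod 2 .
$$

\begin{theorem}\label{th:cyclic}
If $\sum_i\lambda_i$ is odd and $\epsilon\in\Set{0,1}$, then the words $f(y)$
and $b_\lambda(y)$ with $p_\lambda(y)=\epsilon$ form a tiling of $\TT^h$.
\end{theorem}
{\bf Proof.}
All computations are modulo $2$. Let $\bar y=y+(1,\ldots,1)$. Then
$$
p_\lambda(\bar y)=\sum_i(y_i+1)(y_{i-1}+\lambda_i)
=p_\lambda(y)+\sum_i\lambda_i=p_\lambda(y)+1 .
$$
So the set $\Set{p_\lambda=\epsilon}$ contains exactly one vector from each pair
$\Set{y,\bar y}$. It therefore gives us $2^h$ cubes, and it is enough to show
that they are pairwise disjoint. Let $p_\lambda(y)=p_\lambda(y')=\epsilon$.

If $y\neq y'$ then $z=y+y'$ is not a constant vector, so there is an $i$ with
$z_i=0$ and $z_{i-1}=1$. In this coordinate $f(y)$ and $f(y')$ differ by $1$.
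There is also an $i$ with $z_i=0$ and $z_{i+1}=1$, and there $b_\lambda(y)$ and
$b_\lambda(y')$ differ by $1$.

Finally, whether or not $y=y'$, the number of coordinates in which $f(y)$ and
$b_\lambda(y')$ differ by $1$ has the parity of
$$
\sum_i(1+y_i+y_i')(y_{i-1}+y'_{i+1}+\lambda_i).
$$
In this sum the mixed terms $\sum_iy_iy'_{i+1}$ and $\sum_iy_i'y_{i-1}$ cancel.
What is left is $\sum_i\lambda_i+p_\lambda(y)+p_\lambda(y')=1$. So there is at
least one such coordinate.
\Qed

We apply this to $\lambda=(1,0,\ldots,0)$ and $\lambda'=(0,1,\ldots,1)$. Both
have odd sum because $h$ is even. For $i,j\in\Set{0,1}$ let
\begin{align*}
F_{ij}&=\Set{f(y):\ p_\lambda(y)=i,\ p_{\lambda'}(y)=j},\\
B_i&=\Set{b_\lambda(y):\ p_\lambda(y)=i},\qquad
B'_j=\Set{b_{\lambda'}(y):\ p_{\lambda'}(y)=j}.
\end{align*}
Theorem \ref{th:cyclic} gives the four identities
\begin{equation}\label{four}
[F_{i0}]+[F_{i1}]+[B_i]=1,\qquad [F_{0j}]+[F_{1j}]+[B'_j]=1 .
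\end{equation}
Each of the three families $F_{00}+F_{01}+F_{10}+F_{11}$, $B_0+B_1$ and
$B_0'+B_1'$ is loose. Congruent words from the last two are of the form
$b_\lambda(y)$ and $b_{\lambda'}(y)$, and they differ in {\em all} $h$
coordinates.

The tilings (\ref{four}) do not have large distance themselves, since $f(y)$ and
$b_\lambda(y)$ may differ in a single coordinate. What we shall exploit is that
they share the families $F_{ij}$.

\mysection{Three tilings with common pieces}\label{sec:three}

In this section and the next we fix an even $h\ge2$ and an integer $d\ge1$ for
which $m=N(d)$ is finite. We call the torus
$$
\TT^h\times\TT^m\times\TT^m
$$
a {\em block}.

\begin{theorem}\label{th:three}
There are families $G,H,K,X,X^*,Y,Y^*$ in the block such that
\begin{equation}\label{three}
[G]+[X]+[Y]=[H]+[X^*]+[Y]=[K]+[X]+[Y^*]=1
\end{equation}
and the following hold.
\begin{enumerate}
\item Each of $G$, $H$, $K$ is $h$-paired.
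\item Each of $X,X^*,Y,Y^*$ is loose. Congruent words of $X$ and $X^*$ are at
distance at least $2d$, and so are congruent words of $Y$ and $Y^*$.
\item The families $G$, $H\cup K$ and $X\cup X^*\cup Y\cup Y^*$ are pairwise
incongruent.
\end{enumerate}
\end{theorem}
{\bf Proof.}
Choose two incongruent $d$-paired tilings $\alpha,\beta$ of the second factor of
the block, and two incongruent $d$-paired tilings $\gamma,\delta$ of the third.
Their halves are $\alpha_0,\alpha_1$, and so on. In this proof each term of a
product is placed in the factor of the block to which it belongs, whatever the
order in which the product is written. Functions on a factor are regarded as
functions on the block.

Let $u=(u_0,u_1)$ be the halves of a paired tiling of one of the last two
factors, and let $v=(v_0,v_1)$ be the halves of a paired tiling of the other.
Define
$$
\Gamma(u,v)=(B_0u_0v_0+B_1u_1v_1)+(B'_0u_0v_1+B'_1u_1v_0).
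$$
Each of the two brackets is loose. Indeed, the class of the first component of a
word determines that component and the summand containing the word, and the
$u_i$ and $v_j$ are loose. Congruent words from different brackets differ in all
$h$ coordinates of the first factor. So $\Gamma(u,v)$ is $h$-paired.

Multiply the first identity in (\ref{four}) by $[u_i][v_i]$ and the second by
$[u_j][v_{1-j}]$, and add the four resulting identities. Since
$[u_0]+[u_1]=[v_0]+[v_1]=1$, we get
\begin{equation}\label{gamma}
[\Gamma(u,v)]+[F_{00}][u_0]+[F_{11}][u_1]+[F_{01}][v_0]+[F_{10}][v_1]=1 .
\end{equation}
Now define
\begin{align*}
X&=F_{00}\alpha_0\delta_0+F_{11}\alpha_1\delta_1+F_{01}\beta_0\gamma_0+F_{10}\beta_1\gamma_1,\\
X^*&=F_{00}\alpha_1\delta_1+F_{11}\alpha_0\delta_0+F_{01}\beta_1\gamma_1+F_{10}\beta_0\gamma_0,\\
Y&=F_{00}\alpha_0\delta_1+F_{11}\alpha_1\delta_0+F_{01}\beta_1\gamma_0+F_{10}\beta_0\gamma_1,\\
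Y^*&=F_{00}\alpha_1\delta_0+F_{11}\alpha_0\delta_1+F_{01}\beta_0\gamma_1+F_{10}\beta_1\gamma_0.
\end{align*}
Adding column by column, we find
\begin{align*}
[X]+[Y]&=[F_{00}][\alpha_0]+[F_{11}][\alpha_1]+[F_{01}][\gamma_0]+[F_{10}][\gamma_1],\\
[X^*]+[Y]&=[F_{00}][\delta_1]+[F_{11}][\delta_0]+[F_{01}][\beta_1]+[F_{10}][\beta_0],\\
[X]+[Y^*]&=[F_{00}][\delta_0]+[F_{11}][\delta_1]+[F_{01}][\beta_0]+[F_{10}][\beta_1].
\end{align*}
By (\ref{gamma}), the identities (\ref{three}) hold with
\begin{align*}
G&=\Gamma\big((\alpha_0,\alpha_1),(\gamma_0,\gamma_1)\big),\\
H&=\Gamma\big((\delta_1,\delta_0),(\beta_1,\beta_0)\big),\\
K&=\Gamma\big((\delta_0,\delta_1),(\beta_0,\beta_1)\big).
\end{align*}
Property 1 has already been checked.

Two congruent words taken from the families $X,X^*,Y,Y^*$ have the same first
component $f(y)$. They therefore come from the same column of the definition.
Since every summand is loose, each of the four families is loose. If one word is
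in $X$ and the other in $X^*$, their second components are congruent words from
opposite halves of a $d$-paired tiling, and so are their third components. Their
distance is therefore at least $2d$. The same applies to $Y$ and $Y^*$. This is
property 2.

The last two components of a word come from $(\alpha,\gamma)$ if the word is in
$G$, from $(\beta,\delta)$ if it is in $H\cup K$, and from $(\alpha,\delta)$ or
$(\beta,\gamma)$ if it is in one of the other four families. This gives
property 3.
\Qed

\mysection{Partitioning a torus into exchanges}\label{sec:partition}

Theorem \ref{th:three} shows that the region covered by $G+X$ is also covered by
$H+X^*$. We isolate the relevant features of this pair of families.

\begin{dfn}\label{def:exchange}(Exchanges)\\
An \underline{exchange} is a pair of families $(A,B)$ with $[A]=[B]$ such that
each congruence class satisfies one of the following two conditions.\\
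(a) It misses one of the two families and contains at most two words of the
other. If it contains two, they are at distance at least $h$.\\
(b) It contains exactly one word of $A$ and exactly one word of $B$, and these
are at distance at least $2d$.\\
We call $[A]$ the \underline{function} of the exchange.
\end{dfn}

By Theorem \ref{th:three}, the pairs
\begin{equation}\label{basic}
(G+X,\ H+X^*)\qquad\mbox{and}\qquad(G+Y,\ K+Y^*)
\end{equation}
are exchanges. Together they cover the block, but they overlap in $G$. The next
theorem shows that in a product of three blocks the overlap can be removed. Its
usefulness lies in the fact that the number of blocks depends on neither $h$ nor
$d$.

\begin{theorem}\label{th:partition}
In the product of three blocks there are finitely many exchanges whose functions
add up to $1$.
\end{theorem}
{\bf Proof.}
In this proof the three terms of a product refer, in the order written, to the
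three blocks. Let $G_0,G_1$ be the halves of $G$, and put
$$
P=G+X,\qquad R=G+Y,\qquad W=G+X+Y .
$$

An exchange remains an exchange if both its families are multiplied by the same
single word. Consider a product of three families, one of which is $P$ or $R$.
Splitting the other two into single words and using (\ref{basic}), we see that
the function of such a product is a sum of functions of exchanges.

We need one further exchange, which is not of this kind. Let
\begin{align*}
A&=(H+X^*)XX+G_0GX+G_1XG,\\
B&=XXX+G_0(H+X^*)X+G_1X(H+X^*).
\end{align*}
Since $[H]+[X^*]=[G]+[X]$, both $[A]$ and $[B]$ are equal to $[Z]$, where
$$
Z=PXX+G_0GX+G_1XG .
$$
Say that a word of a block is of kind $1$ if it is in $G$, of kind $2$ if it is
in $H$, and of kind $3$ if it is in $X\cup X^*$. Words of different kinds are
incongruent. The table sorts the words of $A$ and $B$ by the kinds of their
three components, so congruent words must appear in the same row.
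$$
\begin{array}{c|c|c}
\mbox{kinds}&\mbox{words of $A$}&\mbox{words of $B$}\\ \hline
2,3,3&HXX&\\
1,1,3&G_0GX&\\
1,3,1&G_1XG&\\
1,2,3&&G_0HX\\
1,3,2&&G_1XH\\
1,3,3&&G_0X^*X+G_1XX^*\\
3,3,3&X^*XX&XXX
\end{array}
$$
Each of the first five rows is the product of one $h$-paired family and two
loose ones, so it is $h$-paired. In the sixth row both summands are loose.
Congruent words from the two summands have their first components in $G_0$ and
$G_1$, so they are at distance at least $h$. In the last row both families are
loose, and congruent words from the two are at distance at least $2d$ in the
first block. Hence $(A,B)$ is an exchange with function $[Z]$.

It remains to verify the identity
\begin{align}
1={}&[Z]+[RYY]+[XRX]+[XWR]+[YPY]+[YWP]\nonumber\\
&+[G_0PR]+[G_0YP]+[G_1RP]+[G_1PY],\label{cover}
\end{align}
since every product after $[Z]$ has a factor $P$ or $R$. Expand the first factor
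of each term using $P=G_0+G_1+X$ and $R=G_0+G_1+Y$. Recall that
$[X]+[R]=[Y]+[P]=[W]=1$. The functions of the last two blocks which multiply
$[X]$, $[Y]$, $[G_0]$ and $[G_1]$ are, respectively,
\begin{align*}
[XX]+[RX]+[WR]&=[WX]+[WR]=1,\\
[YY]+[PY]+[WP]&=[WY]+[WP]=1,\\
[XX]+[GX]+[YY]+[PR]+[YP]&=[PW]+[YW]=1,\\
[XX]+[XG]+[YY]+[RP]+[PY]&=[WP]+[WY]=1.
\end{align*}
As $[X]+[Y]+[G_0]+[G_1]=1$, this proves (\ref{cover}).
\Qed

\mysection{Increasing the distance. Proof of the main theorem}\label{sec:step}

We now attach a paired tiling to each exchange, placing one of its halves over
each of the two families.

\begin{theorem}\label{th:step}
Let $D,d\ge1$, with $N(D)$ and $N(d)$ finite. Then
\begin{equation}\label{step}
N(D+2d)\le N(D)+6N(d)+3(D+2d+1).
\end{equation}
\end{theorem}
{\bf Proof.}
Let $h$ be the even number among $D+2d$ and $D+2d+1$. Let $(A_k,B_k)$,
$k=1,\ldots,M$, be the exchanges given by Theorem \ref{th:partition}. They live
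in a torus of dimension $3h+6N(d)$. Choose pairwise incongruent $D$-paired
tilings $E^1,\ldots,E^M$ of $\TT^{N(D)}$, with halves $E^k_0,E^k_1$, and put
$$
T=\sum_{k=1}^M\left(A_kE^k_0+B_kE^k_1\right).
$$
Since $[A_k]=[B_k]$ and $[E_0^k]+[E_1^k]=1$, the function of the $k$-th term is
$[A_k]$, regarded as a function on the product. These functions add up to $1$,
so $T$ is a tiling.

Fix a congruence class which meets $T$. It is the product of a class $C$ in the
three blocks and a class $C'$ in $\TT^{N(D)}$. The class $C'$ meets only one of
the tilings $E^k$. It contains at most one word $w_0$ of $E^k_0$ and at most one
word $w_1$ of $E^k_1$. So the words of $T$ in $C\times C'$ are among
$$
(a,w_0),\ \ a\in A_k\cap C,\qquad\mbox{and}\qquad(b,w_1),\ \ b\in B_k\cap C .
$$
If $C$ satisfies condition (a) of Definition \ref{def:exchange} there are at
most two such words, and two of them are at distance at least $h\ge D+2d$. If
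$C$ satisfies (b) there are again at most two, namely $(a,w_0)$ and $(b,w_1)$.
Here $a$ and $b$ are at distance at least $2d$, while $w_0$ and $w_1$ are at
distance at least $D$. Thus $T$ is $(D+2d)$-paired, and its dimension is
$N(D)+6N(d)+3h$.
\Qed

The important feature of (\ref{step}) is that $N(D)$ has coefficient $1$. Only
the increment is paid for at a loss: a gain of $2d$ costs $6N(d)$ instead of
$2N(d)$. By taking many increments of the same size we incur this factor $3$
only once for each change of scale.

\medskip\noindent
{\bf Proof of Theorem \ref{th:main}.}
Let $L=2k+1\ge3$ and suppose that $N(d)$ is finite. Apply (\ref{step})
successively with $D=d,3d,\ldots,(2k-1)d$. We obtain
$$
N(Ld)\le(6k+1)N(d)+3k(Ld+1)\le3L\,N(d)+2L^2d .
$$
Dividing by $Ld$ and adding $L$ to both sides gives
$$
\frac{N(Ld)}{Ld}+L\le3\left(\frac{N(d)}{d}+L\right).
$$
Since $N(1)=1$, it follows by induction that $N(L^r)\le(L+1)3^rL^r$ for all
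$r\ge0$. For $r\ge1$ take $L=3^r$. This yields
\begin{equation}\label{final}
N\big(3^{r^2}\big)\le3^{(r+1)^2},
\end{equation}
which is also true for $r=0$.

Now let $n\ge1$ and $s=\sqrt{\log_3n}$. If $s\le2$ then $3^{s^2-4s}\le1$ and we
use Theorem \ref{th:lift} with $D=1$. Otherwise let $r=\lfloor s\rfloor-1$. Then
$3^{(r+1)^2}\le n$ and $r^2\ge(s-2)^2\ge s^2-4s$. By (\ref{final}) we may use
Theorem \ref{th:lift} with $D=3^{r^2}$. In both cases
$$
D\ge3^{s^2-4s}=n\exp\left(-4\sqrt{\log3\,\log n}\right)
\ge n\exp\left(-5\sqrt{\log n}\right).
$$
The statement about the limit follows because $n-K_n\le n+1$.
\Qed

\mysection{Spectra of the cube}\label{sec:spectra}

On passing from a facet of $Q$ to the opposite one, in the $j$-th direction, the
function $e_\lambda$ is multiplied by $e^{2\pi i\lambda_j}$. So $e_\lambda$ and
$e_\mu$ satisfy the same quasi-periodic boundary conditions on $Q$ exactly when
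$\lambda-\mu\in\ZZ^n$. For $n\le7$, the truth of Keller's conjecture means that
every orthonormal basis of exponentials for $Q$ contains two such functions
whose frequencies differ by $1$ in a single coordinate. Combining Theorem
\ref{th:main} with the theorem on the spectra of the cube quoted in
\S\ref{sec:intro}, we see how far this is from being true in high dimension.

\begin{corollary}
For every $n$ the cube $Q\subseteq\RR^n$ has a $2\ZZ^n$-periodic spectrum
$\Lambda$ with the following property. If $\lambda,\mu\in\Lambda$ and
$e_\lambda$, $e_\mu$ satisfy the same boundary conditions, then either
$\lambda-\mu\in2\ZZ^n$, or $\lambda_j-\mu_j$ is odd for at least
$n\exp(-5\sqrt{\log n})$ values of $j$.
\end{corollary}

The factor $\exp(-5\sqrt{\log n})$ comes from balancing the two losses in
(\ref{step}): the factor $3$ at each change of scale, and the new cyclic tilings
of length about $D$ at each step. We do not know whether it can be replaced by a
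positive constant.

\mysection{Bibliography}
\renewcommand{\refname}{}
\vspace{-1.2cm}
\end{document}
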